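\documentclass[12pt,journal,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dotleq}{\stackrel{\cdot}{\leq}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{On the multilayer rate-diversity region of fading MIMO ISI channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diversity embedded code carries several streams, each with its own rate and diversity order. On fading inter-symbol interference (ISI) channels with one degree of freedom the embedding costs nothing \cite{DD}, and the achievable tuples for MIMO channels were left open there. In this paper we study the MIMO ISI channel with any number of streams. The main result is that the rate-diversity region is given exactly by a linear program in two cases: for every array size when the diversity orders are corner points of the single-layer trade-off, and for large arrays outside a set of parameters whose relative size tends to zero. For streams that are arbitrarily close in diversity we show that time sharing is optimal to within a bounded loss of diversity. This gives the distortion exponent of an $m\times m$ channel, which is of order $m^2$ at bandwidth ratios of order $m$, in closed form to within an additive constant. The proofs rest on a separation property of the information seen by virtual receive antennas, and on a version of Han's inequality for a real number of antennas.
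\end{abstract}

\section{Introduction}
\label{sec:intro}

A code for a slowly fading channel is usually designed for one rate, and it fails when the channel cannot carry that rate. At high SNR the best diversity order at multiplexing gain $r$ is the trade-off curve $d(r)$ of \cite{ZT}. For a Rayleigh channel with $M_t$ transmit antennas, $M_r$ receive antennas and $\nu+1$ taps, put
\[
m=\min(M_t,M_r),\qquad n=(\nu+1)\max(M_t,M_r).
\]
Then $d$ is the piecewise linear function through the points $(j,(m-j)(n-j))$, $j=0,\ldots,m$ \cite{ZT,MS,CB}.

A diversity embedded code \cite{DAC} carries $K$ streams, the $k^{th}$ with multiplexing gain $r_k$ and diversity order $D_k$. We write $D_k=d(\rho_k)$ with $0<\rho_1\leq\cdots\leq\rho_K<m$, so that $\rho_k$ is the gain that stream $k$ could have if it were alone. The best that one can hope for is successive refinability, {\em i.e.}, that the conditions $r_1+\cdots+r_k\leq\rho_k$ suffice. Time sharing between single-layer codes needs the much stronger condition
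\begin{equation}
\label{eq:TS}
\sum_{k=1}^K \frac{r_k}{\rho_k}\leq 1 .
\end{equation}
For $m=1$, successive refinability was proved for flat fading in \cite{DT05} and for ISI channels in \cite{DD}. It was shown to fail for parallel channels in \cite{DT06}. The characterization of the rate-diversity tuples of MIMO channels is posed as an open question in \cite{DD}.

To describe our answer, put $c_i=m+n+1-2i$, and for a function $v$ on $[0,1]$ define
\[
\Psi(v,D)=\min\Big\{\sum_{i=1}^m\int_0^{a_i}v(t)\,dt\;:\;1\geq a_1\geq\cdots\geq a_m\geq0,\ \ \sum_{i=1}^m c_i(1-a_i)\leq D\Big\}.
\]
Let $\mathcal{R}$ be the set of nonnegative $(r_1,\ldots,r_K)$ for which there are {\em nondecreasing} functions $1=P_0\geq P_1\geq\cdots\geq P_K=0$ on $[0,1]$ with
\begin{equation}
\label{eq:LP}
r_k\leq\Psi(P_{k-1}-P_k,\,D_k),\qquad k=1,\ldots,K .
\end{equation}
This is a system of linear inequalities in $(r,P)$. It describes superposition of Gaussian codes with powers that vary over the block, where $P_k(t)$ is the fraction of time during which the power level $\SNR^{1-t}$ belongs to the streams after the $k^{th}$. Layering in both time and power was proposed in \cite{BNC} as the Box scheme. Our main result is the converse part of the following theorem.

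\begin{theorem}
\label{thm:Main}
Every rate vector in $\mathcal{R}$ is achievable with diversity orders $D_k=d(\rho_k)$. Conversely, an achievable rate vector lies in $\mathcal{R}$ in each of the following cases.
\begin{enumerate}
\item[(a)] All the $\rho_k$ are integers. In this case $\mathcal{R}$ is the simplex (\ref{eq:TS}).
\item[(b)] For some $\epsilon>0$ with $m\geq 20K/\epsilon^4$, the numbers $0,\rho_1,\ldots,\rho_K,m$ are at least $\epsilon m$ apart, and $r_k/\rho_k\geq\epsilon\sum_j r_j/\rho_j$ for every $k$.
\end{enumerate}
\end{theorem}

For fixed $K$, part (b) covers a fraction of all diversity vectors and rate directions that tends to one as $m$ grows, uniformly in the number of taps. In this case $\mathcal{R}$ can be strictly larger than the simplex (\ref{eq:TS}). The next result shows that the difference is small, and it needs no separation between the streams.

\begin{theorem}
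\label{thm:Gap}
Let $\rho_1\geq2$ and $q_k=3\lfloor\rho_k/(\lfloor\rho_1\rfloor-1)\rfloor+2$. Assume that $n=m$ or $\rho_K+q_K\leq m$. If (\ref{eq:TS}) holds, the diversity orders $d(\rho_k)$ are achievable. If (\ref{eq:TS}) fails, the diversity orders $d(\rho_k)+q_k^2/4$ are not achievable.
\end{theorem}

For example, if $\rho_K<2(\lfloor\rho_1\rfloor-1)$ the gap is $25/4$, whatever the number of streams, antennas and taps.

A principal use of layering is multimedia delivery. The figure of merit there is the distortion exponent $\Delta^*(b)$ of \cite{LMWA}, which is the best decay exponent of the mean squared error of a Gaussian source sent with $b$ channel uses per sample. For flat fading it was determined for $m=1$, and otherwise for $b\leq(n-m+1)/m$ and for $b\geq mn$ \cite{CN,GE,BNC}. The upper bound in those papers is $\sum_i\min(b,c_i)$, obtained by revealing the channel to the transmitter.

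\begin{theorem}
\label{thm:Dist}
For $b>0$ let $\rho\in(0,m)$ solve $b=(m+n)\log(m/\rho)-2(m-\rho)$. Then
\[
0\leq\Delta^*(b)-(m-\rho)(n-\rho)\leq\min\{m+n,\ 24n/\rho\}.
\]
\end{theorem}

Logarithms are natural. Since $\rho\geq me^{-1-b/(m+n)}$, the error stays bounded when $m$, $n$ and $b$ grow in proportion. For instance, when $b=m=n$ the exponent is about $0.488m^2$, whereas the informed-transmitter bound is about $0.75m^2$. The lower bound comes from the progressive scheme of \cite{GE}, so the content of the theorem is its converse.

Section \ref{sec:Problem} gives the model and notation. Section \ref{sec:Str} contains the structural observations behind all three converses. The coding scheme is in Section \ref{sec:Code}. Theorem \ref{thm:Main} is proved in Section \ref{sec:Region}, and Theorems \ref{thm:Gap} and \ref{thm:Dist} in Section \ref{sec:Close}. Section \ref{sec:Disc} discusses parallel channels and the cases that we do not settle. Two technical lemmas are proved in the appendices.

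\section{Problem Statement}
\label{sec:Problem}

The channel over one block is
\begin{equation}
\label{eq:Model}
\mathbf{y}[i]=\sqrt{\SNR}\,\sum_{l=0}^{\nu}\bH_l\,\mathbf{x}[i-l]+\mathbf{z}[i],\qquad i=1,\ldots,T,
\end{equation}
with $\mathbf{x}[i]=0$ for $i\leq0$ and $\E\sum_i\|\mathbf{x}[i]\|^2\leq T$. The entries of the noise and of the $M_r\times M_t$ taps $\bH_l$ are i.i.d.\ $\mathcal{CN}(0,1)$. The taps are fixed during the block and known only to the receiver. The length $T$ is arbitrary and may depend on $\SNR$. We write $f\dotleq\SNR^x$ if $\limsup\log f/\log\SNR\leq x$.

\begin{defn}
A tuple $(r_k,D_k)_{k\leq K}$ with all $D_k>0$ is {\em achievable} if for every $\eta>0$ there is a family of codes for $K$ independent uniform messages in which message $k$ has multiplexing gain at least $r_k-\eta$ and error probability $\dotleq\SNR^{-(D_k-\eta)}$.
\end{defn}

A joint source-channel code maps $T_0\geq T/b$ i.i.d.\ $\mathcal{CN}(0,1)$ samples to one block. It {\em achieves} $\Delta$ if its mean squared error per sample, averaged over source, noise and fading, is $\dotleq\SNR^{-\Delta}$. The supremum of the achievable $\Delta$ is $\Delta^*(b)$.

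We describe fading states by shapes. A {\em shape} $a$ is a finite multiset of numbers in $[0,1]$, called {\em rows}; zero rows are ignored. A row of length $t$ stands for an eigenmode received at signal to noise ratio $\SNR^t$. It is {\em full} if $t=1$ and {\em partial} if $0<t<1$. The shape with $j$ full rows is $1^j$. For $0\leq t<1$ let $N_a(t)$ be the number of rows longer than $t$. We put $|a|=\int_0^1N_a$, and write $a\leq a'$ if $N_a\leq N_{a'}$.

Let $\varphi(x)=(m-x)^+(n-x)$, so that $c_i=\varphi(i-1)-\varphi(i)$ and $\varphi\leq d$ on $[0,m]$. The {\em cost} of a shape with rows $a_1\geq a_2\geq\cdots$ is
\begin{equation}
\label{eq:Cost}
C(a)=\int_0^1\varphi(N_a(t))\,dt=\sum_{i=1}^mc_i(1-a_i).
\end{equation}
Thus $\Psi(v,D)$ is the minimum of $\int vN_a$ over shapes with at most $m$ rows and cost at most $D$. The function $d$ is convex and agrees with $\varphi$ at the integers. Hence, for shapes with at most $m$ rows,
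\begin{equation}
\label{eq:Jensen}
C(a)\geq d(|a|),\quad\mbox{with equality if $a$ has at most one partial row.}
\end{equation}
In particular $\Psi(\tau,d(\rho))=\tau\rho$ for a constant $\tau\geq0$. Constant functions $P_k$ therefore show that $\mathcal{R}$ contains the simplex (\ref{eq:TS}).

\section{Structural Observations}
\label{sec:Str}

In this section we measure what a code reveals to a collection of virtual receive antennas. Let $\bX$ be a random matrix with $T$ columns and $\E\|\bX\|_F^2\leq T$, and let $W$ be any random variable jointly distributed with it. Let $g_1,g_2,\ldots$ be independent standard complex Gaussian row vectors, independent of $(W,\bX)$. For a shape $a$, let $\bY_a$ consist of the observations
\[
\sqrt{\SNR^{a_i}-1}\;g_i\bX+\bZ_i ,\qquad i=1,2,\ldots,
\]
with independent unit noises. The $g_i$ are always known to the observer. We call
\[
F(a)=\frac{I(\bX;\bY_a\,|\,W)}{T\log\SNR}
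\]
a {\em profile}. It does not depend on the order of the rows.

Suppose we add to $a$ a row of length $t$ with vector $g$. Put $s=\SNR^t-1$, and let $e$ be the minimum total squared error in estimating $g\bX$ from $W$ and $\bY_{a\cup t}$. Linear estimation gives $e\leq T/(1+s)$. The derivative of the mutual information with respect to $s$ is $e$ \cite{GSV}. With $p(t|a)=(1+s)e/T$ we get
\begin{equation}
\label{eq:Prop}
F(a\cup t)=F(a)+\int_0^tp(x|a)\,dx,\qquad 0\leq p(t|a')\leq p(t|a)\leq1\quad\mbox{for }a\leq a'.
\end{equation}
It follows that $0\leq F(a)\leq|a|$. It also follows that $F(1^j)$ is concave in $j$, and so
\begin{equation}
\label{eq:Han}
F(1^j)/j\ \mbox{ is nonincreasing in }j .
\end{equation}
This is Han's inequality \cite{Han}. Statistically equivalent antennas are used in this way for MIMO broadcast channels in \cite{HJSV}, and signal levels are used for scalar fading broadcast channels in \cite{TY}.

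\begin{defn}
A tuple $(r_k,D_k)_{k\leq K}$ is {\em consistent} if for every $\eta>0$ there are, at arbitrarily large $\SNR$, profiles $F_0,\ldots,F_K$ such that
\begin{equation}
\label{eq:Cons}
F_{k-1}(a)-F_k(a)\geq r_k-\eta\qquad\mbox{whenever }C(a)\leq D_k .
\end{equation}
\end{defn}

\begin{lemma}
\label{lem:Red}
(a) Every achievable tuple is consistent.

(b) Let $\Delta$ be achievable at bandwidth ratio $b$, and let $D_1\geq\cdots\geq D_K\geq0$. Put $E_0=0$ and $E_k=(\Delta-D_k)^+$. Then the tuple with $r_k=(E_k-E_{k-1})/b$ is consistent.
\end{lemma}

The proof is in Appendix \ref{app:Red}. Our first observation compares different signal levels. Two almost parallel antennas can be subtracted, and a fine level of either one then becomes a coarse level of the difference. Comparisons of signal levels in a similar spirit appear in the sum-set inequalities of \cite{DJ}.

\begin{lemma}
\label{lem:Level}
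For every profile, every $j\geq1$ and $0\leq t'\leq t\leq1$,
\[
p(t'|1^j)\leq p(t|1^{j-1})+\SNR^{-t'}+4\,\SNR^{(t-1)/2}.
\]
\end{lemma}

\begin{IEEEproof}
The case $t'=0$ is trivial, so assume $t'>0$. Put $s'=\SNR^{t'}-1$, $s=\SNR^t-1$ and $S=\SNR-1$. Let $e'$ and $e$ be the errors that define $p(t'|1^j)$ and $p(t|1^{j-1})$. In $\bY_{1^j\cup t'}$, let $g$ be the vector of the last full row and $g'$ that of the row $t'$.

Since $s'\leq s\leq S$, there are $\alpha,\beta\geq0$ with $\alpha^2+\beta^2=1$ and $\alpha^2/S+\beta^2/s'=1/s$. The vector $g''=\alpha g+\beta g'$ is standard Gaussian and independent of the first $j-1$ vectors. Combining the last two observations gives $g''\bX$ in noise of variance $1/s$. From $W$ and $\bY_{1^j\cup t'}$ we can therefore estimate $g''\bX$ with error at most $e$, and $g\bX$ with error at most $T/S$. As $\beta g'=g''-\alpha g$, the triangle inequality gives
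\[
\beta\sqrt{e'}\leq\sqrt e+\sqrt{T/S}.
\]
Put $x=s'e'/T\leq1$, $y=se/T\leq1$ and $\zeta=s/S\leq\SNR^{t-1}$. Since $\beta^2s/s'\geq1-\zeta$, we obtain $\sqrt{(1-\zeta)x}\leq\sqrt y+\sqrt\zeta$, and hence $x\leq y+4\sqrt\zeta$. Finally, $p(t'|1^j)\leq x+\SNR^{-t'}$ and $y\leq p(t|1^{j-1})$.
\end{IEEEproof}

The second observation is the key to Theorem \ref{thm:Main}. An arbitrary profile can be replaced by an additive function $\int PN_a$ that is no larger on weak channels and no smaller on strong ones. A stream with this additive profile interferes less with the earlier streams and carries at least as much information.

\begin{lemma}
\label{lem:Sep}
Let $1\leq L\leq U\leq L'\leq m$ be integers with $LL'\geq U^2$. For every profile $F$ there is a bounded nondecreasing function $P$ such that
\begin{align*}
F(a)&\geq\textstyle\int PN_a-o(1)&&\mbox{if }L\leq N_a\leq U,\\
F(a)&\leq\textstyle\int PN_a+o(1)&&\mbox{if }L'\leq N_a\leq m.
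\end{align*}
The terms $o(1)$ tend to zero as $\SNR\to\infty$, uniformly in $F$ and $a$.
\end{lemma}

\begin{IEEEproof}
Let $P^\circ(t)=\sup_{t'\leq t}\big(p(t'|1^U)-\SNR^{-t'}\big)$. This function is nondecreasing, and by Lemma \ref{lem:Level},
\[
p(t|1^U)-\SNR^{-t}\leq P^\circ(t)\leq p(t|1^{U-1})+4\,\SNR^{(t-1)/2}.
\]
Both error terms have integral $o(1)$. Put $\kappa=F(1^U)-U\int P^\circ$. By (\ref{eq:Prop}), $F(1^U)\geq U\int p(\cdot|1^{U-1})$, so $\kappa\geq-o(1)$.

If $L\leq N_a\leq U$, build $a$ from $1^L$ one row at a time. Each row is added to a shape that is at most $1^{U-1}$. By (\ref{eq:Prop}) and (\ref{eq:Han}),
\[
F(a)\geq\frac LU F(1^U)+\int(N_a-L)P^\circ-o(1)=\int P^\circ N_a+\frac LU\kappa-o(1).
\]
If $L'\leq N_a\leq m$, build $a$ from $1^U$ instead. This gives
\[
F(a)\leq F(1^U)+\int(N_a-U)P^\circ+o(1)=\int P^\circ N_a+\kappa+o(1).
\]
Take $P=P^\circ+\kappa/L'$. The claim follows because $|a|/L'\leq U/L'\leq L/U$ in the first case, and $|a|/L'\geq1$ in the second.
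\end{IEEEproof}

The third observation extends (\ref{eq:Han}) to a real number $\sigma$ of antennas. The obvious shape, with $\lfloor\sigma\rfloor$ full rows and one partial row, does not work, because its mixture of coarse and fine levels changes with $\sigma$. A random shape with a few partial rows does.

\begin{lemma}
\label{lem:RealHan}
For each integer $J\geq1$ there are random shapes $A_\sigma$, $\sigma\geq J+1$, increasing in $\sigma$, with the following properties. We have $|A_\sigma|=\sigma$, the shape $A_\sigma$ has at most $3\lfloor\sigma/J\rfloor+2$ partial rows, and for every profile
\[
\E F(A_\sigma)/\sigma\ \mbox{ is nonincreasing in }\sigma .
\]
\end{lemma}

\begin{IEEEproof}
Let $\ell\in(0,1)$ have density proportional to $(J+\ell)^{-3}$, and let $\iota\in\{2,3\}$ be independent of $\ell$ with mean $2+1/J$. A {\em period} consists of $J$ intervals of length $1$ followed by $\iota$ intervals of length $\ell$. For $t<1$ the mean number of its intervals longer than $t$ is
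\[
J+\int_t^1\frac{2J(J+1)^2}{(J+\ell)^3}\,d\ell=\frac{J(J+1)^2}{(J+t)^2},
\]
so its mean length is $J+1$. Reweight the law of $(\ell,\iota)$ by $(J+\iota\ell)/(J+1)$, repeat the period along the real line, and shift it uniformly over one period. This gives a stationary random partition of the line. The distance $\tau$ from a fixed point to the left end of its interval has density
\[
u(t)=\frac{J(J+1)}{(J+t)^2},\qquad 0<t<1 .
\]
The reason for this choice is the identity
\begin{equation}
\label{eq:Age}
J+\Pr(\tau>t)=(J+t)\,u(t).
\end{equation}

Put $z=\sigma-J\geq1$. Let $A_\sigma$ consist of $1^J$ and the lengths of the pieces into which the partition cuts $[0,z]$. The groups of short intervals are a distance $J$ apart, so $[0,z]$ meets at most $\lfloor z/J\rfloor+1=\lfloor\sigma/J\rfloor$ of them. Allowing for the two end pieces gives the stated number of partial rows.

For $x\geq\tau$, with $\tau$ measured at the origin, let $B_x$ consist of $1^J$ and the pieces of $[-x,-\tau]$. Apply (\ref{eq:Prop}) to the pieces of $[0,z]$ from left to right, and use stationarity to move the point $x$ to the origin. For $\psi(\sigma)=\E F(A_\sigma)$ this gives
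\[
\psi(\sigma)=F(1^J)+\int_0^1\Pr(\tau>x)\,p(x|1^J)\,dx+\E\int_\tau^zp(\tau|B_x)\,dx,
\]
where the middle term comes from the first piece. Thus $\psi$ is absolutely continuous, and $\psi'(\sigma)=\E\,p(\tau|B_z)$ almost everywhere. We have $F(1^J)\geq J\int_0^1p(x|1^J)\,dx$, and $1^J\leq B_x\leq B_z$ for $\tau\leq x\leq z$. Using (\ref{eq:Age}),
\[
\psi(\sigma)\geq\E\big[(J+\tau)\,p(\tau|1^J)\big]+\E\big[(z-\tau)\,p(\tau|B_z)\big]\geq(J+z)\,\E\,p(\tau|B_z)=\sigma\psi'(\sigma).
\]
Hence $\psi(\sigma)/\sigma$ is nonincreasing.
\end{IEEEproof}

\section{Layered transmission over MIMO ISI channels}
\label{sec:Code}

With a cyclic prefix of length $\nu$, a symbol of $Q$ tones sees the matrices $\bH(z)=\sum_l\bH_lz^l$ at the $Q^{th}$ roots of unity. It was observed in \cite{DD} that all but $\nu$ tones of a scalar ISI channel have the same strength at high SNR. We need the matrix form of that observation, which is proved in Appendix \ref{app:Tone}.

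\begin{lemma}
\label{lem:Tone}
Fix $Q>\nu m^2$. To almost every channel one can assign a shape $a$ with at most $m$ rows, depending on $\SNR$, such that $\Pr(C(a)>D)\dotleq\SNR^{-D}$ for every $D$, and such that on all but $\nu m^2$ tones
\begin{equation}
\label{eq:Tone}
\log\frac{\det(\mathbf{I}+\SNR^{1-s}\bH(z)\bH(z)^*)}{\det(\mathbf{I}+\SNR^{1-s'}\bH(z)\bH(z)^*)}=\log\SNR\int_s^{s'}N_a(t)\,dt+O(1)
\end{equation}
for $0\leq s\leq s'\leq1$. The term $O(1)$ depends only on $Q$ and the dimensions.
\end{lemma}

\begin{IEEEproof}[Proof of achievability in Theorem \ref{thm:Main}]
Let the $P_k$ satisfy (\ref{eq:LP}). Use $B$ types of symbols equally often, indexed by $\xi\in\{0,1/B,\ldots,(B-1)/B\}$. Put $s_k(\xi)=\inf\{t:P_k(t)>\xi\}$, with the value $1$ if the set is empty. Then $0=s_0\leq s_1\leq\cdots\leq s_K=1$. For every shape with at most $m$ rows, the average over $\xi$ of $\int_{s_{k-1}}^{s_k}N_a$ is within $m/B$ of $\int(P_{k-1}-P_k)N_a$.

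Give each stream an independent Gaussian codebook whose codewords span the whole block. On a symbol of type $\xi$, the entries for stream $k$ have variance $\SNR^{-s_{k-1}(\xi)}$. The codewords are added, and the receiver decodes and subtracts them in order.

Suppose that the earlier streams have been subtracted correctly. Over the ensemble, the later streams are Gaussian noise of power $\gamma'\leq K\,\SNR^{1-s_k}$, while stream $k$ has power $\gamma=\SNR^{1-s_{k-1}}$. By the Chernoff bound, the average pairwise error probability is at most the product, over all tones of all symbols, of
\[
\frac{\det(\mathbf{I}+\gamma'\bH(z)\bH(z)^*)}{\det(\mathbf{I}+(\gamma'+\gamma/2)\bH(z)\bH(z)^*)}\leq1 .
\]
Fix $\eta>0$ and take $Q$ and $B$ large. If $C(a)\leq D_k$, then (\ref{eq:Tone}) and (\ref{eq:LP}) bound this product by $e^{O(T)}\SNR^{-T(r_k-\eta)}$. Use multiplexing gain $(r_k-2\eta)^+$ and a fixed length $T\geq mn/\eta$. By the union bound the error probability of this stage is
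\[
\dotleq\Pr(C(a)>D_k)+\SNR^{-mn}\dotleq\SNR^{-D_k}.
\]
Errors in earlier stages do not change the exponent, because $D_1\geq\cdots\geq D_K$. By Markov's inequality, one code meets all $K$ error bounds and the energy constraint to within constant factors. Rescaling the power by a constant does not affect exponents.
\end{IEEEproof}

\section{The rate-diversity region}
\label{sec:Region}

\subsection{Corner points}

The following telescoping argument is the one used for priority encoding transmission and multilevel diversity coding \cite{PET,YZ}.

\begin{lemma}
\label{lem:Chain}
Let $(r_k,D_k)$ be consistent. Let $A_k$ be random shapes with $|A_k|=\sigma_k$ and $C(A_k)\leq D_k$ almost surely. If $\E F(A_k)/\sigma_k$ is nonincreasing in $k$ for every profile, then $\sum_kr_k/\sigma_k\leq1$.
\end{lemma}

\begin{IEEEproof}
By (\ref{eq:Cons}),
\[
\sum_k\frac{r_k-\eta}{\sigma_k}\leq\frac{\E F_0(A_1)}{\sigma_1}+\sum_{k=1}^{K-1}\Big(\frac{\E F_k(A_{k+1})}{\sigma_{k+1}}-\frac{\E F_k(A_k)}{\sigma_k}\Big)-\frac{\E F_K(A_K)}{\sigma_K}\leq1 .
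\]
Now let $\eta\to0$.
\end{IEEEproof}

Taking $A_k=1^{\lceil\rho_k\rceil}$ and using (\ref{eq:Han}), we find that every achievable tuple satisfies
\begin{equation}
\label{eq:Ceil}
\sum_k r_k/\lceil\rho_k\rceil\leq1 .
\end{equation}
This proves Theorem \ref{thm:Main}(a). It also shows how far a MIMO channel is from admitting the ideal opportunistic codes of \cite{DD}.

\begin{corollary}
Let $\gamma^*$ be the largest $\gamma$ such that the rates $r_k=\gamma(\rho_k-\rho_{k-1})$ are achievable with $D_k=d(\rho_k)$, for all $K$ and all $0=\rho_0<\rho_1<\cdots<\rho_K<m$. Then
\[
\sum_{j=1}^m\frac1j\leq\frac1{\gamma^*}\leq\inf_{\lambda>1}\frac{(\lambda+m-1)\log\lambda}{\lambda-1}.
\]
In particular $\gamma^*=1$ for $m=1$, and $\gamma^*\sim1/\log m$ as $m\to\infty$.
\end{corollary}

\begin{IEEEproof}
For the first inequality use (\ref{eq:Ceil}) with $\rho_k=k$ for $k<m$, and let $\rho_m$ increase to $m$.

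For the second put $\alpha=1/(\lambda+m-1)$. For $0<k<K$ let $P_k(t)$ be $\log(t/(\alpha\rho_k))/\log\lambda$, clipped to $[0,1]$. Then, with $N_a=0$ beyond $1$,
\[
\int(P_{k-1}-P_k)N_a\geq\int_{\rho_{k-1}}^{\rho_k}\frac{1}{x\log\lambda}\int_{\alpha x}^{\lambda\alpha x}N_a(t)\,dt\,dx .
\]
Let $a$ have at most $m$ rows and $C(a)\leq D_k$, so that $|a|\geq\rho_k\geq x$. If some row reaches $\lambda\alpha x$, the inner integral is at least $(\lambda-1)\alpha x$. Otherwise it is at least $|a|-m\alpha x\geq(\lambda-1)\alpha x$. Thus (\ref{eq:LP}) holds with $\gamma=(\lambda-1)\alpha/\log\lambda$. The choice $\lambda=1+m\log m$ gives the asymptotics.
\end{IEEEproof}

The constant on the right also arises, for a related reason, in the merging of $p$-values by their harmonic mean \cite{VW}.

\subsection{General diversity orders}

We now prove Theorem \ref{thm:Main}(b). Lemma \ref{lem:Sep} gives the inequalities (\ref{eq:LP}) only for shapes in a strip around each $\rho_k$. We will show that the program restricted to these strips has an optimal solution for which no other shape matters.

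\begin{IEEEproof}[Proof of Theorem \ref{thm:Main}(b)]
Let $r\neq0$ be achievable. The hypotheses imply that all $r_k>0$ and that $\epsilon\leq1/2$. Put
\[
h=\frac{\epsilon m}5,\qquad L_k=\lceil\rho_k-h\rceil,\qquad U_k=\lfloor\rho_k+h\rfloor,\qquad\omega=\frac{3K}{\epsilon^2n}.
\]
From $m\geq20K/\epsilon^4$ we get
\begin{equation}
\label{eq:Width}
1+\omega n/\epsilon\leq h,\qquad\mbox{and hence}\qquad\omega<\epsilon .
\end{equation}
Also $1\leq L_k\leq U_k<m$. Since $\rho_k\geq5h$ and $\rho_{k+1}\geq\rho_k+5h$,
\[
L_kL_{k+1}\geq(\rho_k-h)(\rho_k+4h)\geq(\rho_k+h)^2\geq U_k^2 .
\]

Let $\mathcal{S}_k$ be the compact set of shapes with $L_k\leq N_a\leq U_k$ and $C(a)\leq D_k$. Let $\mathcal{P}$ be the set of all tuples $P=(P_1,\ldots,P_{K-1})$ of bounded nondecreasing functions on $(0,1)$, with no constraint on their signs or order. With $P_0=1$, $P_K=0$ and $v_k=P_{k-1}-P_k$, define the concave function
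\[
\theta(P)=\min_k\,\min_{a\in\mathcal{S}_k}\frac1{r_k}\int v_kN_a .
\]

{\em Step 1: $\sup_{\mathcal{P}}\theta\geq1$.} Take profiles satisfying (\ref{eq:Cons}). For $0<k<K$, apply Lemma \ref{lem:Sep} to $F_k$ with $(L,U,L')=(L_k,U_k,L_{k+1})$ to obtain $P_k$. Recall that $F_0(a)\leq|a|$ and $F_K\geq0$. For $a\in\mathcal{S}_k$ we get
\[
\int v_kN_a\geq F_{k-1}(a)-F_k(a)-o(1)\geq r_k-\eta-o(1).
\]

{\em Step 2: a local maximizer.} Let $\mathcal{P}_\omega\subset\mathcal{P}$ be the set where each oscillation $P_k(1-)-P_k(0+)$ is at most $\omega$. On this set $\sup v_k-\inf v_k\leq\omega$. Constant functions attain $\theta_0=1/\sum_j(r_j/\rho_j)$.

Suppose that $P\in\mathcal{P}_\omega$ and $\theta(P)\geq\theta_0$. The shape of size $\rho_k$ with at most one partial row lies in $\mathcal{S}_k$, so $\rho_k\sup v_k\geq\theta_0r_k\geq\epsilon\rho_k$. Therefore
\begin{equation}
\label{eq:Flat}
\inf v_k\geq(1-\omega/\epsilon)\sup v_k>0,
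\end{equation}
and in particular $1\geq P_1\geq\cdots\geq P_{K-1}\geq0$. By Helly's selection theorem, $\theta$ attains its maximum on $\mathcal{P}_\omega$. From now on $P$ is a maximizer.

{\em Step 3: the strips contain all minimizers.} Call a shape a {\em $k$-minimizer} if it attains $\Psi(v_k,D_k)$. As $v_k>0$, its cost is exactly $D_k$. Let row $i$ be its first non-full row and row $j$ its last nonzero row. Then $i-1\leq N_a\leq j$, and so $i-1\leq\rho_k\leq j$ by (\ref{eq:Cost}).

If $j>i$, lengthen row $i$ by a small $\delta$ and shorten row $j$ by $\delta c_i/c_j$. The cost does not change, so minimality and (\ref{eq:Flat}) force $c_j/c_i\geq1-\omega/\epsilon$. As $c_i-c_j=2(j-i)$ and $c_i\leq2n$, this gives $j-i\leq\omega n/\epsilon$. By (\ref{eq:Width}) the shape lies in $\mathcal{S}_k$. Hence
\begin{equation}
\label{eq:Same}
\Psi(v_k,D_k)=\min_{a\in\mathcal{S}_k}\int v_kN_a\geq\theta(P)\,r_k .
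\end{equation}

{\em Step 4: some $k$-minimizer has at most $2K/\epsilon$ partial rows.} Apply the minimax theorem \cite{Fan} to the convex set $\mathcal{P}_\omega$ and the compact convex set of probability measures on the pairs $(k,a)$, $a\in\mathcal{S}_k$. It gives finite measures $\mu_k$ on the $k$-minimizers, not all zero, with the following property. If $u_k=\int N_a\,d\mu_k(a)$, then $P$ maximizes over $\mathcal{P}_\omega$ the affine function
\[
\sum_k\int u_kv_k=\int u_1+\sum_{k=1}^{K-1}\int P_k\,(u_{k+1}-u_k).
\]
Any constant may be added to $P_k$, so the integrals $\int u_k$ are all equal. We scale them to $1$. Since $\rho_k\leq|a|\leq m$ on $\mathcal{S}_k$, the mass of $\mu_k$ lies between $1/m$ and $1/\rho_k$.

Define $\Gamma_0=0$ and the concave functions
\[
\Gamma_k(t)=\int_0^tu_k-t=\int\sum_i\big(\min(t,a_i)-ta_i\big)\,d\mu_k(a),
\]
which vanish at $0$ and $1$. Integration by parts gives $\int P_k(u_{k+1}-u_k)=\int(\Gamma_k-\Gamma_{k+1})\,dP_k$. Deleting a part of the measure $dP_k$ keeps us in $\mathcal{P}_\omega$. Therefore $\Gamma_{k+1}\leq\Gamma_k$ on the support of $dP_k$.

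Let $(\alpha,\beta)$ be a component of the complement in $(0,1)$ of the support of $dP_{k-1}$. On this interval $v_k$ is positive and nonincreasing. A $k$-minimizer has at most one row with length in $(\alpha,\beta)$. Otherwise the exchange of Step 3, applied to the longest and the shortest such row, would strictly decrease $\int v_kN_a$.

The function $\min(t,a_i)-ta_i$ is affine on $[\alpha,\beta]$ unless $a_i\in(\alpha,\beta)$. In that case it exceeds its chord over $[\alpha,\beta]$ by at most $\min(t,1-t)$. So $\Gamma_k$ exceeds its own chord by at most $\min(t,1-t)/\rho_k$. This chord lies below the concave function $\Gamma_{k-1}$, because it does so at $\alpha$ and $\beta$. We conclude that $\Gamma_k(t)\leq\Gamma_{k-1}(t)+\min(t,1-t)/\rho_k$ on all of $[0,1]$, and by induction
\[
\Gamma_k(t)\leq\frac{K}{\epsilon m}\min(t,1-t).
\]
The $\mu_k$-integral of the number of partial rows equals $\Gamma_k'(0+)-\Gamma_k'(1-)$, which is thus at most $2K/(\epsilon m)$. As $\mu_k$ has mass at least $1/m$, the claim follows.

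{\em Step 5: the local maximizer is global.} Take a $k$-minimizer with $f$ full rows and $q\leq2K/\epsilon$ partial rows. By Step 3, $f\geq1$, $f+q<m$ and $f\leq\rho_k\leq(1-\epsilon)m$. The last bound gives $c_f\geq2\epsilon n$. Shorten row $f$ by a small $\delta$, and add a new row, with index $f+q+1$, of length $\delta c_f/c_{f+q+1}$. The cost does not change. Letting $\delta\to0$, minimality gives $v_k(1-)\leq(c_f/c_{f+q+1})\,v_k(0+)$. Therefore
\[
v_k(1-)-v_k(0+)\leq\frac{2(q+1)}{c_f}\,v_k(1-)<\omega\,v_k(1-).
\]
The $v_k$ are positive with sum $1$, and $P_j=\sum_{k>j}v_k$. So every $P_j$ has oscillation strictly less than $\omega$.

The segment from $P$ to any point of $\mathcal{P}$ therefore starts inside $\mathcal{P}_\omega$. By concavity, $P$ maximizes $\theta$ over all of $\mathcal{P}$. Step 1 now gives $\theta(P)\geq1$, and (\ref{eq:Flat}) and (\ref{eq:Same}) show that $r\in\mathcal{R}$.
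\end{IEEEproof}

To see that $\mathcal{R}$ can exceed the simplex, take $K=2$, let $\rho_1$ have fractional part $x>0$, and let $\rho_2$ be an integer. Put $v_1(t)=\tau+\delta(\mathbf{1}_{t<x}-x)$ and $v_2=1-v_1$, where $0<\tau<1$. For small $\delta>0$, the exchange of Step 3 shows that the minimizers have at most one partial row. The rates are then $\tau\rho_1+\delta x(1-x)$ and $(1-\tau)\rho_2$, which violate (\ref{eq:TS}).

\section{Closely spaced layers and the distortion exponent}
\label{sec:Close}

Let $a$ have size $\sigma$ and at most $q$ partial rows. Then $N_a$ has mean $\sigma$ and takes values in an interval of length $q$. Its variance is at most $q^2/4$, and $\int(\sigma-N_a)^+\leq q/4$. Write
\[
\varphi(x)=\big((m-x)^+\big)^2+(n-m)(m-x)^+ .
\]
The first term has a $2$-Lipschitz derivative, and the second is affine on each side of $m$. Hence
\begin{equation}
\label{eq:Var}
C(a)\leq\varphi(\sigma)+\frac{q^2}4+\frac{(n-m)q}4\,\mathbf{1}_{|\sigma-m|<q}.
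\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:Gap}]
The first statement holds because $\mathcal{R}$ contains the simplex. For the second, use Lemma \ref{lem:RealHan} with $J=\lfloor\rho_1\rfloor-1$. The shape $A_{\rho_k}$ has at most $q_k$ partial rows, and the last term of (\ref{eq:Var}) vanishes by assumption. So $C(A_{\rho_k})\leq d(\rho_k)+q_k^2/4$. If these diversity orders are achievable, Lemmas \ref{lem:Red} and \ref{lem:Chain} give (\ref{eq:TS}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:Dist}]
The equation that defines $\rho$ can be written as
\begin{equation}
\label{eq:b}
b=\int_\rho^m\frac{-\varphi'(\sigma)}{\sigma}\,d\sigma=\frac{\varphi(\rho)}\rho-\int_\rho^\infty\frac{\varphi(\sigma)}{\sigma^2}\,d\sigma .
\end{equation}

{\em Lower bound.} We follow the progressive scheme of \cite{GE}. Let $0<\Delta<\varphi(\rho)$, and put $D_k=\Delta(1-(k-1)/K)$ and $r_k=\Delta/(bK)$. Since $d\geq\varphi$, we have $\rho_k\geq\varphi^{-1}(D_k)$. So $\sum_kr_k/\rho_k$ is at most a Riemann sum for $b^{-1}\int_0^\Delta dy/\varphi^{-1}(y)$, and this integral is less than $1$ by (\ref{eq:b}). The tuple is therefore achievable for large $K$, with a fixed block length that may be taken as large as we like.

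Take $T_0=\lceil T/b\rceil$. Quantize each real source component by nested uniform quantizers on $[-\log\SNR,\log\SNR]$, and send the $k^{th}$ refinement in stream $k$. The overload error decays faster than any power of $\SNR$. Up to an arbitrarily small loss in the exponents, the first wrong stream is the $k^{th}$ with probability $\dotleq\SNR^{-D_k}$, and the squared error is then $\dotleq\SNR^{-(k-1)\Delta/K}$. If no stream is wrong, the squared error is $\dotleq\SNR^{-\Delta}$. Hence $\Delta^*(b)\geq\Delta$.

{\em Upper bound.} Let $\Delta$ be achievable. Lemma \ref{lem:Red}(b) with $K=1$, $D_1=mn$ and the empty shape shows that $\Delta\leq mn$. Now let $A_k$, $D_k$ and increasing $\sigma_k$ be as in Lemma \ref{lem:Chain}, with $D_k$ nonincreasing, and put $\sigma_{K+1}=\infty$. Lemmas \ref{lem:Red}(b) and \ref{lem:Chain} and summation by parts give
\begin{equation}
\label{eq:Abel}
\sum_k(\Delta-D_k)^+\Big(\frac1{\sigma_k}-\frac1{\sigma_{k+1}}\Big)\leq b .
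\end{equation}
We apply this twice. Each time we obtain $\int_\rho^\infty(\Delta-\delta(\sigma))\sigma^{-2}d\sigma\leq b$ for some function $\delta$, which by (\ref{eq:b}) means that
\begin{equation}
\label{eq:Final}
\Delta\leq\varphi(\rho)+\rho\int_\rho^\infty\frac{\delta(\sigma)-\varphi(\sigma)}{\sigma^2}\,d\sigma .
\end{equation}

First take $A_k=1^k$ and $D_k=\varphi(k)$ for $k=1,\ldots,m$. This gives (\ref{eq:Final}) with $\delta(\sigma)=\varphi(\lfloor\sigma\rfloor)$; the range $\sigma<1$ may be included because $\Delta\leq\varphi(0)$. As $\delta-\varphi\leq m+n$, we get $\Delta\leq\varphi(\rho)+m+n$. If $\rho\leq12$ then $m+n\leq24n/\rho$, and we are done.

If $\rho>12$, use Lemma \ref{lem:RealHan} with $J=\lfloor\rho\rfloor-1\geq11$. Let $\delta(\sigma)$ be the essential supremum of $C(A_\sigma)$, which is bounded and nonincreasing. Applying (\ref{eq:Abel}) with $D_k=\delta(\sigma_k)$ on finer and finer grids that start at $\sigma_1=\rho$ gives (\ref{eq:Final}).

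Put $\chi=5/J\leq1/2$. The shape $A_\sigma$ has at most $\chi\sigma$ partial rows. For $\sigma\geq2m$ it has at least $m$ full rows, so $\delta(\sigma)=\varphi(\sigma)=0$. For $\sigma<2m$ we use (\ref{eq:Var}) with $q=\chi\sigma$. The last term of (\ref{eq:Final}) is then at most
\[
\rho\Big(\frac{\chi^2m}2+\frac{(n-m)\chi}4\log\frac{1+\chi}{1-\chi}\Big)\leq0.55\,\chi^2n\rho\leq\frac{20n}\rho .
\]
Here we used $\log\frac{1+\chi}{1-\chi}\leq2.2\chi$ and $\rho/J\leq13/11$.
\end{IEEEproof}

\section{Discussion}
\label{sec:Disc}

With one degree of freedom, superposition gives every stream its single-layer performance. With many degrees of freedom the picture is nearly the opposite. Away from the ends of the trade-off curve, streams with comparable $\rho_k$ can gain only a bounded amount of diversity over time sharing, and Theorem \ref{thm:Main}(b) identifies the codes that collect this gain.

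The gap in Theorem \ref{thm:Gap} comes only from the curvature of $\varphi$. It disappears for the $m$ parallel i.i.d.\ Rayleigh channels of \cite{DT06}, where $d(\rho)=m-\rho$. For these, let $g_1,\ldots,g_m$ be the coordinate vectors in random order. Then (\ref{eq:Prop}) holds for shapes with at most $m$ rows. Lemma \ref{lem:Red} holds with $C(a)=m-|a|$: in its proof, use the event that the gain selected by $g_i$ has squared modulus at most $\SNR^{a_i'-1}$ for each $i$. The shapes $A_{\rho_k}$ now have cost exactly $m-\rho_k$. So the region of the parallel channel is exactly the simplex (\ref{eq:TS}), for every $K$ and all real $\rho_k$ with $\rho_1\geq2$ and $\rho_K+q_K\leq m$.

We have not determined the MIMO region for all parameters. Theorem \ref{thm:Main}(b) needs large arrays, and it excludes streams that are close in diversity or that have a very small share of the rate. Likewise, Theorem \ref{thm:Dist} gives the distortion exponent only to within the stated error. We do not claim that $\mathcal{R}$ is optimal in the remaining cases.

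\appendices

\section{Proof of Lemma \ref{lem:Red}}
\label{app:Red}

\begin{IEEEproof}
{\em Reduction to flat fading.} If $M_t\geq M_r$, put $\bH=[\bH_0\ \cdots\ \bH_\nu]$, and let column $i$ of $\bX$ be the stack of $\mathbf{x}[i],\ldots,\mathbf{x}[i-\nu]$ divided by $\sqrt{\nu+1}$. If $M_t<M_r$, stack the taps vertically to form $\bH$, and let column $i$ of $\bX$ be $\mathbf{x}[i]$. In this second case give the receiver the output of each tap separately, in independent noise of variance $1/(\nu+1)$. In both cases $\E\|\bX\|_F^2\leq T$, and the output (\ref{eq:Model}) can be simulated from
\[
\bY=\sqrt{(\nu+1)\SNR}\;\bH\bX+\bZ ,
\]
where $\bH$ is an i.i.d.\ Gaussian matrix of size $m\times n$ or $n\times m$.

{\em Comparison with the virtual antennas.} We claim that for each shape $a$ and each $\epsilon>0$ there is an event $\mathcal{E}$, determined by $\bH$, such that for every $W$
\begin{equation}
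\label{eq:Link}
\Pr(\mathcal{E})\geq c\,\SNR^{-(C(a)-\epsilon)^+},\qquad I(W;\bY|\bH,\mathcal{E})\leq I(W;\bY_a)+T(m\epsilon\log\SNR+c').
\end{equation}
The positive constants $c,c'$ depend only on the dimensions.

Let $a_1\geq\cdots\geq a_m$ be the $m$ longest rows, padded with zeros, and put $a_i'=\min(a_i+\epsilon,1)$. Then $C(a')\leq(C(a)-\epsilon)^+$, because every $c_i\geq1$. The squared singular values $\lambda_1\geq\cdots\geq\lambda_m$ of $\bH$ have density proportional to $\prod_i\lambda_i^{n-m}e^{-\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2$ \cite{ZT}. Let $\mathcal{E}$ be the event that
\[
(\nu+1)\lambda_i\,\SNR^{1-a_i'}\in[4^{-i},\,2\cdot4^{-i}],\qquad i=1,\ldots,m .
\]
On this event $\lambda_i\leq1$, and $\lambda_i-\lambda_j\geq\lambda_i/2$ for $i<j$. Integrating the density gives $\Pr(\mathcal{E})\geq c\,\SNR^{-C(a')}$.

The right singular vectors of $\bH$ may be taken to be the rows of a uniformly distributed matrix $\mathbf{Q}$ with $m$ orthonormal rows, independent of the $\lambda_i$. Put $\mathbf{B}=\mathrm{diag}(\SNR^{a_i/2})$. On $\mathcal{E}$, the output is a degraded version of
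\begin{equation}
\label{eq:Deg}
\mathbf{BQX}+\SNR^{-\epsilon/2}\bZ .
\end{equation}

Let $\mathbf{G}$ have rows $g_1,\ldots,g_m$. From $\bY_a$ and an independent observation $\mathbf{GX}+\bZ'$, which carries at most $mT\log2$ nats, we can form $\mathbf{BGX}+\bZ$. Write $\mathbf{G}=\mathbf{LQ}$ with $\mathbf{L}$ lower triangular, so that $\mathbf{Q}$ is uniform and independent of $\mathbf{L}$. Since the $a_i$ are nonincreasing, the matrix $\mathbf{BL}^{-1}\mathbf{B}^{-1}$ has norm at most $\kappa=\max(1,\|\mathbf{L}^{-1}\|_F)$. Multiplying by this matrix and adding noise, we obtain $\mathbf{BQX}+\kappa\bZ$. We have $\E\log\kappa<\infty$.

Finally, dividing the noise variance by $\gamma>1$ increases a mutual information by at most $\log\gamma$ per complex dimension. Indeed, for independent Gaussian noises $Z,Z''$ of variances $1$ and $\gamma-1$, and any signal $S$, the increase is at most
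\[
I(S;S+Z\,|\,S+Z+Z'')\leq h(Z'')-h(Z\,|\,Z+Z''),
\]
which is $\log\gamma$ per dimension. Taking $\gamma=\kappa^2\SNR^\epsilon$ leads to (\ref{eq:Deg}) and proves (\ref{eq:Link}).

{\em Part (a).} Let $W_1,\ldots,W_K$ be the messages of a family of codes with $\eta<\min(\epsilon,D_1,\ldots,D_K)$. Let $F_k$ be the profile with $W=(W_1,\ldots,W_k)$. If $C(a)\leq D_k$, then by (\ref{eq:Link}) the error probability of $W_k$ given $\mathcal{E}$ tends to zero, uniformly in $a$. Independence of the messages, Fano's inequality and (\ref{eq:Link}) give
\[
F_{k-1}(a)-F_k(a)\geq\frac{I(W_k;\bY_a)}{T\log\SNR}\geq r_k-\eta-m\epsilon-o(1).
\]
Since $\epsilon$ is arbitrary, the tuple is consistent.

{\em Part (b).} We use noisy copies of the source as auxiliary variables, as in \cite{RFZ,TDS}. Let $W_k$ be the source plus independent Gaussian noise of variance $\SNR^{-E_k}$, with the noises nested so that $W_{k-1}$ is a degraded version of $W_k$. Let $W_0$ be constant, and let $F_k$ be the profile with $W=W_k$. Then
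\[
F_{k-1}(a)-F_k(a)=\frac{I(W_k;\bY_a)-I(W_{k-1};\bY_a)}{T\log\SNR}\geq0,
\]
so we may assume that $E_k>E_{k-1}$. By data processing, $I(W_{k-1};\bY_a)\leq T_0\log(1+\SNR^{E_{k-1}})$.

Let $C(a)\leq D_k$. By (\ref{eq:Link}), the mean squared error per source sample given $\mathcal{E}$ is at most $\SNR^{-E_k+o(1)}$. The same estimate approximates $W_k$ to the same order. Since the Gaussian law maximizes entropy for a given variance,
\[
I(W_k;\bY|\bH,\mathcal{E})\geq T_0\,(E_k-o(1))\log\SNR .
\]
Using (\ref{eq:Link}) and $T_0/T\geq1/b$, we get $F_{k-1}(a)-F_k(a)\geq(E_k-E_{k-1})/b-m\epsilon-o(1)$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:Tone}}
\label{app:Tone}

\begin{IEEEproof}
We write $\asymp$ for equality up to factors that depend only on $Q$ and the dimensions. Let $\beta_j$ be the largest modulus of a coefficient of a $j\times j$ minor of the polynomial matrix $\bH(z)$, and let $\beta_0=1$. Each minor has degree at most $m\nu$. As in \cite{DD}, inverting a Vandermonde matrix shows that the minor containing this coefficient has modulus $\asymp\beta_j$ on at least one of any $m\nu+1$ tones. So it does on all but $m\nu$ tones.

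By the Cauchy--Binet formula, the squared singular values of $\bH(z)$ therefore satisfy
\[
\lambda_1\cdots\lambda_j\asymp\beta_j^2,\qquad j=1,\ldots,m,
\]
on all but $\nu m^2$ tones. On these tones $\lambda_j\asymp\beta_j^2/\beta_{j-1}^2$. Fix the first of them, and let $a_i$ be $1+\log\lambda_i/\log\SNR$, clipped to $[0,1]$. Then (\ref{eq:Tone}) holds.

It remains to bound the probability that the cost is large. We degenerate minors to their diagonal terms, a device used for polynomial matrices in \cite{SS}. After transposing if necessary, $\bH(z)$ has $m$ rows. Let $x_{i,l}$ be the entries of the $m\times n$ matrix $[\bH_0\ \cdots\ \bH_\nu]$. Its diagonals $l-i=e$ have length $j$ twice for each $j<m$, and length $m$ exactly $n-m+1$ times.

A diagonal of length $j$ occupies $j$ consecutive columns, which correspond to distinct columns of $\bH(z)$. The product of its entries is therefore a term of one coefficient $f_e$ of a $j\times j$ minor of $\bH(z)$. Every term $\pm\prod_ix_{i,l_i}$ of $f_e$ uses the same rows and has $\sum_i(l_i-i)=je$. Give $x_{i,l}$ the weight $(l-i)^2$. By strict convexity, the diagonal is the unique term of $f_e$ of least weight. Put $f=\prod_ef_e$ and $w=\sum_{i,l}(l-i)^2$. Then, locally uniformly,
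\[
\delta^{-w}f\big((\delta^{(l-i)^2}x_{i,l})\big)\longrightarrow\pm\prod_{i,l}x_{i,l}\qquad\mbox{as }\delta\to0 .
\]

For a holomorphic function $g$, consider the supremum of the $s$ for which $|g|^{-2s}$ is integrable near $0$. By the main theorem of \cite{DK}, this number is lower semicontinuous in $g$ under locally uniform convergence. It equals $1$ for the product of the coordinates, and it is unchanged by an invertible linear change of variables. So $|f|^{-2s}$ is integrable near $0$ for every $0<s<1$. As $f$ is homogeneous, it follows that $\E|f|^{-2s}<\infty$. By Markov's inequality, $\Pr(|f|^2\leq y)=O(y^s)$.

Since $|f_e|\leq\beta_j$ for a diagonal of length $j$,
\[
|f|^2\leq\beta_m^{2(n-m+1)}\prod_{j<m}\beta_j^4\asymp\prod_i\lambda_i^{c_i}.
\]
For any $\eta>0$, the probability that $\lambda_1>\SNR^\eta$ decays faster than any power of $\SNR$. Outside that event $\lambda_i\leq\SNR^{a_i-1+\eta}$ for all $i$, and so $|f|^2=O(\SNR^{-C(a)+mn\eta})$. Hence $\Pr(C(a)>D)\dotleq\SNR^{-s(D-mn\eta)}$. Let $s\to1$ and $\eta\to0$.
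\end{IEEEproof}

\end{document}
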